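# UNIFORM CONSTRUCTIBILITY AND TAMENESS BY COUNTING VANISHING CYCLES

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous donnons une démonstration courte du théorème d'uniformité propre d'Orgogozo, dans les cas modéré et localement unipotent, avec la majoration des fibres. Elle repose sur une réduction à la droite projective et sur la comparaison de deux caractéristiques d'Euler–Poincaré.

**Abstract.** We give a short proof of Orgogozo's proper uniformity theorem, in the tame and locally unipotent cases, including the bound on stalks. A formal argument reduces it to the projective line, and semistable reduction then leads to one nodal curve. The vanishing cycles of that curve are determined by comparing two Euler characteristics. The proof needs no local uniformization, logarithmic geometry or hypercovers, and in the tame case it applies to every noetherian base. A last section deduces the variant for non-proper morphisms.

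**Contents.** Introduction. 1. Definitions and sorites. 2. Nodal curves. 3. Direct image by a proper morphism. 4. Complement: non-proper morphisms. Bibliography.

## Introduction

**0.1.** Let $f:X\to S$ be a proper morphism of noetherian schemes and $\mathscr F$ a constructible sheaf of $\mathbb Z/n$-modules on $X$. The sheaves $R^if_*\mathscr F$ are locally constant along some stratification of $S$, which depends on $\mathscr F$. One would like one stratification to serve for a whole class of sheaves, with $n$ varying. Artin–Schreier sheaves show that this requires some control of ramification.

**0.2.** Such stratifications were found in [Katz and Laumon 1985] after inverting an integer, and generically for constant coefficients in [Illusie 2010]. The general answer is the proper uniformity theorem [Orgogozo 2019, 3.1.1], restated in 3.1.1 below. It uses a tameness condition due to O. Gabber and a unipotence condition that goes back to R. Pink.

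Orgogozo's proof combines de Jong's plurinodal fibrations with cohomological descent. It proceeds by a triple induction on the base (up to alteration), the cohomological degree and the relative dimension. Gabber's local uniformization theorem makes the base regular. Tameness is then treated by logarithmic purity and logarithmic nearby cycles, and unipotence by base change for nearby cycles over general bases.

A variant replacing uniformization by a logarithmic acyclicity theorem is sketched in [ibid., 2.3.6, 3.5.5]. The same inductive method is used in [Ito 2020]. For sheaves of geometric origin, [Cisinski 2024] obtains related uniform statements from motives.

**0.3.** The proof given here rests on three observations.

1. Tameness and unipotence both say that certain Galois elements act unipotently. They can therefore be treated together (§1).
2. On a nodal curve, Kummer theory exhibits a subspace of the vanishing cycles at each node, with an evident Galois action. The Grothendieck–Ogg–Shafarevich formula leaves no room for anything else. This argument does not see the singularities of the base, so they need not be resolved (§2).
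3. The theorem is stable under composition, so it suffices to treat $\mathbf P^1_S\to S$. There, descent can be carried out with a finite group, and ordinary noetherian induction is enough (§3).

Apart from proper base change and the foundations of étale cohomology, the inputs are the three classical theorems stated in 2.1. No result of [Orgogozo 2019] is assumed.

**0.4.** Several ideas are borrowed. Proposition 1.4.1 is a form of Gabber's lemma [Orgogozo 2019, 1.6.2]. We prove it by the Zariski–Riemann compactness argument familiar from [Goodwillie and Lichtenbaum 2001] and [Temkin 2010]. The statement of Proposition 2.2.1 and the passage to Milnor fibres come from [Orgogozo 2019, §2.3], where the unipotent case is credited to Pink. Measuring vanishing cycles on a relative curve by Euler characteristics is an idea of Deligne [Laumon 1981]. The reduction to $\mathbf P^1$ is familiar from proofs of proper base change.

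**0.5.** The proof of the main theorem ends with §3. In §4 we deduce the non-proper variant [Orgogozo 2019, 5.1]. That statement contains Gabber's constructibility theorem, and for it we do use local uniformization, absolute purity and hypercovers.

## 1. Definitions and sorites

Schemes are noetherian, apart from some limits and base changes that occur in proofs. Sheaves are étale sheaves of $\mathbb Z/n$-modules, with $n$ invertible. *Lisse* means locally constant with finite stalks. An *alteration* is a proper, surjective, generically finite morphism sending maximal points to maximal points. For a locally closed $u:U\to X$ we put $\mathscr F_U=u_!u^*\mathscr F$.

### 1.1. Constructibility, unipotence, tameness

A *stratification* $\mathfrak X$ of $X$ is a finite partition into reduced locally closed subschemes. Following [Orgogozo 2019, §1], a sheaf $\mathscr F$ with finite stalks is:

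- *constructible along* $\mathfrak X$ if it is lisse on each stratum;
- *locally unipotent along* $\mathfrak X$ if, for each strict henselization $T$ of $X$ and each stratum $Z$, it is a successive extension of constant sheaves on $T\times_XZ$;
- *tame* if, for each such $T$ and each $t\in T$, the Galois group of $\kappa(t)$ acts on $\mathscr F_{\bar t}$ through a group of order prime to the characteristic exponent of the closed point of $T$.

### 1.2. A common formulation

A *test* on $X$ is a morphism $\operatorname{Spec}R\to X$, where $R$ is a strictly henselian noetherian local domain. Write $K$ for its fraction field, $\bar K$ for an algebraic closure, $\Gamma_K=\operatorname{Aut}(\bar K/K)$, and $p$ for the residual characteristic exponent.

We fix one of two cases for the whole text. In the **tame case**, an element of $\Gamma_K$ is *relevant* if it lies in a pro-$p$ subgroup. In the **unipotent case**, every element is relevant. A sheaf $\mathscr F$ with finite stalks is *admissible* if, for every test and every relevant $\sigma$, the endomorphism $\sigma-1$ of $\mathscr F_{\bar K}$ is nilpotent.

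Admissibility is Zariski local, and is stable under pullback, subquotients and extensions. Since $R$ is a domain, a sheaf vanishing outside a reduced closed subscheme $Z$ is admissible as soon as its restriction to $Z$ is. Finally, it suffices to use the tests $\mathcal O/\mathfrak p$, with $\mathcal O$ a strict henselization of $X$: every test receives a local injection from one of these.

**1.2.1. Lemma.** (i) *An admissible sheaf is tame. In the tame case the converse holds.*

(ii) *In the unipotent case, a sheaf locally unipotent along $\mathfrak X$ is admissible. The converse holds if the sheaf is constructible along $\mathfrak X$ and the strata are normal and connected.*

*Proof.* (i) On a finite abelian group of order prime to $p$, an automorphism of $p$-power order is unipotent exactly when it is trivial.

(ii) The first assertion is clear. For the second we may assume that $\mathscr F$ is $\ell$-primary. Each connected component of $T\times_XZ$ is normal, so its fundamental group is a quotient of the Galois group of its generic point. The monodromy group thus consists of unipotent elements, and is an $\ell$-group. Hence on this component $\mathscr F$ has a filtration with quotients $\mathbb Z/\ell$. Its length is the same on all components, because $Z$ is connected. ∎

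### 1.3. Families

A *family* $\mathbb F$ on $X$ is a collection of sheaves $\mathscr F_\lambda$ of $\mathbb Z/n_\lambda$-modules on $X[1/n_\lambda]$. Operations are performed index by index, and we omit $[1/n_\lambda]$ from the notation.

The family is *uniform* if its members are admissible and constructible along one stratification. This property is Zariski local. The family is *good* if it becomes uniform after pullback by a proper surjective morphism.

By taking fibre products and common refinements, one sees the following.

- Good families are stable under pullback and under $\mathbb F\mapsto\mathbb F_U$.
- Good families are stable under kernels, cokernels and extensions. In particular, a first-quadrant spectral sequence with good terms on one page has a good abutment.

### 1.4. Gabber's lemma

**1.4.1. Proposition.** *Let $b:Y\to X$ be proper, and let $\mathbb F$ be a family on $X$ which vanishes outside $b(Y)$. If $b^*\mathbb F$ is good, then $\mathbb F$ becomes uniform on an alteration of $X$.*

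Thus direct images by closed immersions preserve goodness, and every good family becomes uniform on an alteration.

*Proof.* We may assume that $b^*\mathbb F$ is uniform and, treating the irreducible components separately, that $X$ is integral. Let $\Omega$ be an algebraic closure of its function field. The integral alterations $X'\to X$ with function field embedded in $\Omega$ form a cofiltered system. The limit of their underlying spaces is quasi-compact and maps onto each $X'$, by compactness of the constructible topology. Write $Z'\subset X'$ for the reduced preimage of $b(Y)$.

Let $(x')$ be a point of the limit. We claim that, for some $X'$, the point $x'$ has an open neighbourhood $W$ such that $W\cap Z'\to X$ factors through $Y$. This is clear if $x'\notin Z'$, so assume $x'\in Z'$.

Every element of $\Omega$ defines a morphism $X'\to\mathbf P^1$ for some $X'$. Hence $\varinjlim\mathcal O_{X',x'}$ is a valuation ring of $\Omega$. Its nonzero reduced quotient $A=\varinjlim\mathcal O_{Z',x'}$ is again a valuation ring with algebraically closed fraction field. The generic point of $\operatorname{Spec}A$ therefore lifts to $Y$, and the lift extends to $\operatorname{Spec}A$ by properness. As $b$ is of finite presentation, it spreads out to a neighbourhood of $x'$ in some $Z'$. This proves the claim.

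On such a $W$ the family $\mathbb F$ is uniform. Finitely many $W$ cover the limit, so $\mathbb F$ is uniform on any $X'$ dominating the corresponding alterations. ∎

### 1.5. Size of stalks

Let $\mathbb F$ and $\mathbb G$ be families with the same indices. We write $\mathbb G\preceq\mathbb F$ if there is an $N$, independent of $\lambda$, such that each stalk of $\mathscr G_\lambda$ has an $N$-step filtration whose quotients are subquotients of stalks of $\mathscr F_\lambda$, as abelian groups.

Suppose that $\mathbb F$ lives on $X$ and $\mathbb G$ on $S$, with $f:X\to S$. We write $\mathbb G\preceq_f\mathbb F$ if the stalks of $\mathscr F_\lambda$ can be taken above the given point of $S$.

These relations are transitive. They are stable under subquotients and extensions of $\mathbb G$, and can be checked after a surjective base change.

## 2. Nodal curves

### 2.1. Reminders

A *pointed nodal curve* $(C,D)$ over $S$ consists of a proper flat morphism $C\to S$, whose geometric fibres are curves with at worst ordinary double points, and a closed subscheme $D$ of its smooth locus, finite étale and surjective over $S$. Étale locally at a node, $C$ has an equation $uv=a$, with $a$ a function on the base [Stacks, 0CBY].

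**2.1.1. Semistable reduction** (de Jong). *Let $S$ be integral with function field $K$, and let $Y$ be a proper $S$-scheme. Let $C_K$ be a smooth projective geometrically connected curve, $D_K$ a nonempty finite set of rational points, and $C_K\to Y$ an $S$-morphism. After an integral alteration of $S$, these data extend to a pointed nodal curve $(C,D)$ and a morphism $C\to Y$.*

See [de Jong 1997, 2.4] for excellent $S$. In general, take the closures of $C_K$ and $D_K$ in some $Y\times_S\mathbf P^m_S$ and flatten them [Raynaud and Gruson 1971, 5.2.2]. Then apply [Temkin 2010, Theorem 1.5], which makes a flat pointed curve with semistable generic fibre semistable, by an alteration of the base and a modification preserving the generic fibre.

**2.1.2. Local asphericity of smooth morphisms** [SGA 4, XV 2.1]. *Let $R$ be strictly henselian, with residual characteristic exponent $p$. Let $\mathcal O$ be a strict henselization of a smooth $R$-scheme at a point of the closed fibre. The geometric fibres of $\operatorname{Spec}\mathcal O\to\operatorname{Spec}R$ are connected, and their fundamental groups have no nontrivial finite quotient of order prime to $p$.*

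**2.1.3. The Grothendieck–Ogg–Shafarevich formula** [SGA 5, X 7.1]. We use only the following consequence. *Let $\mathscr L$ be a lisse $\mathbb F_\ell$-sheaf of rank $r$ on a smooth curve $W$ over an algebraically closed field of characteristic different from $\ell$. Then $\chi_c(W,\mathscr L)\le r\chi_c(W)$, with equality if $\mathscr L$ is tamely ramified at infinity.*

### 2.2. Direct image by a nodal curve

**2.2.1. Proposition.** *Let $(g:C\to S,D)$ be a pointed nodal curve which is smooth, with geometrically connected fibres, over an open $S^\circ\subset S$. Put $V=g^{-1}(S^\circ)\smallsetminus D$. Let $\mathbb F$ be a family of admissible sheaves on $C$, lisse on $V$ and zero elsewhere. Then the members of $R^ig_*\mathbb F$ are admissible, lisse on $S^\circ$ and zero elsewhere. Moreover $R^ig_*\mathbb F\preceq_g\mathbb F$.*

The vanishing follows from proper base change, and the bound is proved in 2.4. The other assertions are stable under extensions, so consider one $\mathbb F_\ell$-sheaf $\mathscr F$.

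Base change to a test $\operatorname{Spec}R\to S$ whose generic point maps to $S^\circ$; for other tests there is nothing to check. Let $r$ be the rank of $\mathscr F$ on $V_K$. Let $\bar R$ be the integral closure of $R$ in $\bar K$. It is strictly henselian, and its residue field $\bar k$ is algebraically closed and purely inseparable over that of $R$. In particular $\Gamma_K$ acts trivially on $C_{\bar k}$.

Let $\Psi^b$ be the restriction to $C_{\bar k}$ of $R^b(C_{\bar K}\to C_{\bar R})_*\mathscr F$. Proper base change gives a $\Gamma_K$-equivariant spectral sequence
$$H^a(C_{\bar k},\Psi^b)\Longrightarrow H^{a+b}(C_{\bar K},\mathscr F).\tag{1}$$
For a geometric point $x$ of $C_{\bar k}$, let $\mathcal O_x$ be the strict henselization of $C_R$ at $x$. Then
$$\Psi^b_x=H^b(M_x,\mathscr F),\qquad M_x=\operatorname{Spec}(\mathcal O_x\otimes_R\bar K).$$
The Milnor fibre $M_x$ is a limit of affine curves over $\bar K$, so $\Psi^b=0$ for $b\ge2$.

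**2.2.2. Local monodromy.** The scheme $C_{\bar R}$ is normal. This is clear on the smooth locus. At a node we have $a\ne0$, since $C_K$ is smooth, and
$$\bar R[u,v]/(uv-a)=\bar R[u^{\pm1}]\cap\bar R[v^{\pm1}]$$
inside $\bar K[u^{\pm1}]$. Hence the strict henselization $\mathcal O_x\otimes_R\bar R$ is a normal domain. It follows that $M_x$ is integral and, by flatness, that $\mathcal O_x$ is a domain.

Put $\Delta=\pi_1(M_x)$ and $\pi=\pi_1(\operatorname{Spec}\mathcal O_x\otimes_RK)$. There is an exact sequence
$$1\to\Delta\to\pi\to\Gamma_K\to1.$$
Suppose $x\notin D$. Then $\mathscr F$ defines a $\pi$-module $L$ of dimension $r$. The morphism $\operatorname{Spec}\mathcal O_x\to C$ is a test, and the Galois group of its fraction field maps onto $\pi$ by normality. Relevant elements lift to relevant elements along surjections of profinite groups. The admissibility of $\mathscr F$ therefore gives two facts:

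(a) $\pi$ acts on $L$ through a group of order prime to $p$;

(b) if a $\Gamma_K$-module is a subquotient of the $\pi$-module $L$, then it is killed by $(\sigma-1)^r$ for every relevant $\sigma\in\Gamma_K$.

### 2.3. Counting vanishing cycles

Let $W\subset C_{\bar k}$ be the complement of the nodes and of $D$.

**2.3.1. Points of $W$.** By (a) and 2.1.2, $\mathscr F$ is constant on $M_x$. Thus $\Psi^0_x=L$ and $\Psi^1_x=\operatorname{Hom}(\Delta,L)=0$. The specialization maps of $\Psi^0$ on $W$ are restriction maps between connected schemes on which $\mathscr F$ is constant, so they are bijective. Hence $\Psi^0$ is lisse of rank $r$ on $W$ [SGA 4, IX 2.13].

**2.3.2. Points of $D$.** Here $\Psi^0_x=0$. Indeed $M_x$ meets $D$, so a section of $\mathscr F$ on $M_x$ vanishes on a nonempty open set. It then vanishes on the connected scheme $M_x\smallsetminus D$, where $\mathscr F$ is lisse.

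**2.3.3. Nodes.** The coordinate $u$ is a unit of $\mathcal O_x\otimes K$, and $K$ contains all $\ell$-power roots of unity. Extracting roots of $u$ therefore defines a homomorphism $\kappa:\pi\to\mathbb Z_\ell(1)$.

Its restriction to $\Delta$ is surjective. Otherwise $u$ would be an $\ell$-th power on $M_x$, hence in $\mathcal O_x\otimes\bar R$ by normality. This is impossible, because on the special fibre $u$ lies in $\mathfrak m_x\smallsetminus\mathfrak m_x^2$.

Let $\Delta_0=\Delta\cap\ker\kappa$ and $L_0=L^{\Delta_0}$. Choose a topological generator $\delta$ of $\Delta/\Delta_0\cong\mathbb Z_\ell(1)$. Then $\Psi^0_x=\ker(\delta-1\mid L_0)$, and inflation gives an injection
$$L_0/(\delta-1)L_0=H^1(\Delta/\Delta_0,L_0)\hookrightarrow H^1(\Delta,L)=\Psi^1_x.\tag{2}$$
It is equivariant, since $\delta$ is central in $\pi/\Delta_0$. The kernel and cokernel of $\delta-1$ have the same dimension. Hence $\dim\Psi^1_x\ge\dim\Psi^0_x$, with equality exactly when (2) is bijective.

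**2.3.4. The count.** We now know that $\Psi^0$ is constructible and that $\Psi^1$ has finite support. By (1), the stalks of $\Psi^1$ are finite, and
$$\sum_{x\notin W}\bigl(\dim\Psi^1_x-\dim\Psi^0_x\bigr)=\chi_c(W,\Psi^0)-\chi_c(V_{\bar K},\mathscr F).\tag{3}$$
Every term on the left is nonnegative, by 2.3.2 and 2.3.3.

The sheaf $\mathscr F$ is tamely ramified at infinity on $V_{\bar K}$, by 1.2.1. So by 2.1.3 the right side of (3) is at most $r\bigl(\chi_c(W)-\chi_c(V_{\bar K})\bigr)$. This number is zero. Indeed, if $C_{\bar k}$ has $e$ nodes, $m$ marked points and normalization $\tilde C$, then
$$\chi_c(W)=2\chi(\mathcal O_{\tilde C})-2e-m=2\chi(\mathcal O_{C_{\bar k}})-m=2\chi(\mathcal O_{C_{\bar K}})-m=\chi_c(V_{\bar K}).$$
All terms on the left of (3) therefore vanish. Thus **$\Psi^1$ is zero at the marked points, and (2) is bijective at every node.**

**2.3.5. Conclusion.** Every nonzero stalk $\Psi^b_x$ is now a subquotient of the corresponding $\pi$-module $L$. Let $\sigma\in\Gamma_K$ be relevant. By (b), $(\sigma-1)^r$ kills the sheaves $\Psi^b$. By (1), $\sigma-1$ is nilpotent on $H^i(C_{\bar K},\mathscr F)$. So $R^ig_*\mathscr F$ is admissible.

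If all of $\operatorname{Spec}R$ maps to $S^\circ$, there are no nodes. Then $\Psi^0=\mathscr F|_{C_{\bar k}}$ and $\Psi^1=0$, so $H^i(C_{\bar k},\mathscr F)\to H^i(C_{\bar K},\mathscr F)$ is bijective. Every specialization in $S^\circ$ arises from such a test. Hence $R^ig_*\mathscr F$ is lisse on $S^\circ$.

### 2.4. Bounding the stalks

Let $s$ be a geometric point of $S^\circ$, and put $N=2-\chi_c(V_s)$. This positive integer is locally constant in $s$, hence bounded. Let $\mathscr L$ be an $\ell$-primary tame lisse sheaf on the affine curve $V_s$, with stalk $L$. It suffices to show that each $H^i_c(V_s,\mathscr L)$ is a subquotient of $L^N$.

The group $H^0_c$ is zero, and $H^2_c$ is a quotient of $L$. In particular $H^1_c$ is left exact on lisse sheaves, so for every $k\ge0$
$$\bigl(\ell^kH^1_c(V_s,\mathscr L)\bigr)[\ell]\subset H^1_c\bigl(V_s,(\ell^k\mathscr L)[\ell]\bigr).$$
By 2.1.3 the right side has dimension at most $N\dim(\ell^kL)[\ell]$. For a finite abelian $\ell$-group $A$, the integer $\dim(\ell^kA)[\ell]$ counts the cyclic factors of order greater than $\ell^k$. Hence $H^1_c(V_s,\mathscr L)$ embeds in $L^N$. This completes the proof of 2.2.1. ∎

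## 3. Direct image by a proper morphism

### 3.1. Statements

**3.1.1. Theorem** (proper uniformity). *Let $S$ be noetherian and quasi-excellent, $f:X\to S$ proper, $\alpha:X'\to X$ an alteration, and $\mathfrak X$ a stratification of $X'$. There exist an alteration $\beta:S'\to S$, a stratification $\mathfrak S$ of $S'$ and an integer $N$ with the following property.*

*Let $n\ge1$, and let $\mathscr F$ be a sheaf of $\mathbb Z/n$-modules on $X[1/n]$. Assume that $\alpha^*\mathscr F$ is constructible and tame (resp. constructible and locally unipotent) along $\mathfrak X[1/n]$. Then for every $i$:*

(i) *$\beta^*R^if_*\mathscr F$ is constructible and tame (resp. constructible and locally unipotent) along $\mathfrak S[1/n]$;*

(ii) *the stalk of $R^if_*\mathscr F$ at any geometric point $s$ has an $N$-step filtration whose quotients are subquotients of stalks of $\mathscr F$ at points above $s$.*

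*In the tame case, quasi-excellence is unnecessary.*

We prove it in the following form.

**3.1.2. Theorem.** *Let $f:X\to S$ be a proper morphism of noetherian schemes and $\mathbb F$ a good family on $X$. Then each $R^if_*\mathbb F$ is good, and $R^if_*\mathbb F\preceq_f\mathbb F$.*

To deduce 3.1.1, let $\mathbb F$ consist of all the pairs $(n,\mathscr F)$ in its statement, up to isomorphism. This family is good by 1.2.1. The $R^if_*\mathbb F$ vanish once $i$ exceeds twice the largest fibre dimension. So 3.1.2 and 1.4.1 give one $N$, and one alteration $S'$ on which all these families are uniform. In the unipotent case, refine the stratification of $S'$ so that its strata are normal and connected. This is the only use of quasi-excellence. Then apply 1.2.1.

### 3.2. Reduction to the projective line

Assume 3.1.2 for all projections $\mathbf P^1_T\to T$. By the Leray spectral sequence, it holds for $\rho:Q=(\mathbf P^1_S)^d\to S$.

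Now let $f$ be arbitrary. Cover $X$ by affine opens $X_1,\dots,X_m$, each mapping into an affine open of $S$. Put $U_k=X_k\smallsetminus\bigcup_{j<k}X_j$. The family $\mathbb F$ has a filtration with quotients $\mathbb F_{U_k}$. So it suffices to treat $\mathbb F_U$, where $u:U\to X$ is locally closed and admits an $S$-immersion $v:U\to\mathbf A^d_S\subset Q$.

Let $Y$ be the closure of $U$ in $X\times_SQ$, with its proper projections $a:Y\to X$ and $b:Y\to Q$. The subscheme $U$ is dense in $b^{-1}(v(U))$. It is also closed there, being a section of a separated morphism. Hence $b^{-1}(v(U))=U$.

The family $\mathbb G=v_!u^*\mathbb F$ vanishes outside $b(Y)$, and $b^*\mathbb G=(a^*\mathbb F)_U$ is good. By 1.4.1, $\mathbb G$ is good. The result follows from
$$Rf_*\mathbb F_U=R(U\to S)_!\,u^*\mathbb F=R\rho_*\mathbb G.$$

### 3.3. The projective line

Let $f:\mathbf P^1_S\to S$. We use noetherian induction on the closed subschemes of $S$. By proper base change, the conclusion can be checked on the reduced irreducible components. So assume $S$ integral, with function field $K$.

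**3.3.1. Shrinking and altering the base.** It is enough to prove the conclusion for $\mathbb F_{f^{-1}(S^\circ)}$, for some nonempty open $S^\circ\subset S$. Indeed the quotient of $\mathbb F$ by this family lives over $S\smallsetminus S^\circ$, and is handled by induction and 1.4.1.

The assertion to be proved concerns the families $(R^if_*\mathbb F)_{S^\circ}$, so it persists when $S^\circ$ shrinks. We shall prove it without the induction hypothesis. In doing so we may replace $S$ by any integral alteration, because every nonempty open of such an alteration contains the preimage of a nonempty open of $S$.

**3.3.2. Choice of a curve.** Let $X'\to\mathbf P^1_S$ be an integral alteration on which $\mathbb F$ is uniform. Let $X'^\circ$ be a nonempty open on which all its members are lisse.

Choose a finite normal extension of $\bar K(t)$ containing the function field of $X'$, and let $G$ be its automorphism group. The corresponding smooth projective curve $C_{\bar K}$ has a finite morphism $q$ to $\mathbf P^1_{\bar K}$, which lifts to $X'$.

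Choose a nonempty finite set $B\subset\mathbf P^1(\bar K)$ so large that, over its complement, the curve maps into $X'^\circ$ and $q$ is a $G$-torsor followed by a finite radicial surjection. Put $D_{\bar K}=q^{-1}(B)_{\rm red}$.

These data are defined over a finite extension of $K$. After altering $S$, we may assume that the points of $B$ extend to sections of $\mathbf P^1_S$. By 2.1.1 we may also assume that the curve extends to a pointed nodal curve $(g:C\to S,D)$ with a morphism to $X'$. We obtain a proper morphism $q:C\to\mathbf P^1_S$ such that $q^*\mathbb F$ is uniform.

Put $U=\mathbf P^1_{S^\circ}\smallsetminus B$ and $V=g^{-1}(S^\circ)\smallsetminus D$. By spreading out, the following hold for $S^\circ$ small enough:

- over $S^\circ$, the sections in $B$ are disjoint and $g$ is smooth with geometrically connected fibres;
- $V=q^{-1}(U)$, and $V$ maps into $X'^\circ$;
- $V\to U$ is finite, and $G$ acts on $V$ over $U$, simply transitively on the points of each geometric fibre.

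**3.3.3. End of the proof.** There is an exact sequence
$$0\to\mathbb F_U\to\mathbb F_{f^{-1}(S^\circ)}\to\bigoplus_{z\in B}z_*(z^*\mathbb F)_{S^\circ}\to0.$$
The conclusion holds for the last term, since $Rf_*z_*$ is the identity. It remains to treat $\mathbb F_U$.

Proposition 2.2.1 applies to $\mathbb F'=(q^*\mathbb F)_V$. We have $Rq_*\mathbb F'=q_*\mathbb F'$. This family vanishes outside $U$, and its stalk at a geometric point $x$ of $U$ is the coinduced $G$-module $\operatorname{Map}(G,\mathbb F_x)$. The standard cochain complex of $G$ with values in $q_*\mathbb F'$ is therefore a resolution of $\mathbb F_U$. It gives a spectral sequence
$$E_1^{a,b}=(R^bg_*\mathbb F')^{\oplus|G|^a}\Longrightarrow R^{a+b}f_*\mathbb F_U.$$
By 2.2.1, each $E_1^{a,b}$ is good and $\preceq_f\mathbb F$. The same then holds for the abutment. This proves 3.1.2, and with it 3.1.1. ∎

## 4. Complement: non-proper morphisms

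### 4.1. Statement

**4.1.1. Theorem.** *Let $S$ be noetherian and quasi-excellent, $j:X\to\bar X$ an open immersion, $\bar f:\bar X\to S$ proper, and $f=\bar fj$. Let $\mathbb F$ be a family on $X$ with $j_!\mathbb F$ good, and fix $c\ge0$. Then $R^cf_*\mathbb F$ is good and $\preceq\mathbb F$. Over a dense open of $S$ independent of $\lambda$, its formation commutes with every base change.*

By 1.2.1 and 1.4.1, this is [Orgogozo 2019, 5.1]. The local computation in 4.2.1 follows [ibid., §2.4]. We avoid the hyper base change theorem used there by working with $i^!$, in the spirit of W. Zheng's [STG, XII$_{\rm B}$]. The use of duality comes from Deligne's [Th. finitude, §2].

We need two theorems of Gabber.

- **Uniformization** [STG, VII 1.1]. Given a nowhere dense closed subset of a quasi-excellent scheme, there is an $h$-cover by finitely many regular schemes on which its preimage is a strict normal crossings divisor.
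- **Purity** [STG, XVI 3.1.1, 3.1.4]. For a closed immersion $i$ of regular schemes of codimension $e$, one has $Ri^!\mathbb Z/n=\mathbb Z/n(-e)[-2e]$. The complement of a strict normal crossings divisor in a strictly local regular scheme has as cohomology the exterior algebra on the Kummer classes of the branches.

### 4.2. Two preliminaries

Let $Y$ be a regular open subscheme of $\bar Y$, with a strict normal crossings divisor $\bigcup D_i$. Its *strata* are the connected components of the sets $\bigcap_{i\in J}D_i\smallsetminus\bigcup_{i\notin J}D_i$. Call a family on $Y$ *adapted* if it is lisse on the strata and its extension by zero to $\bar Y$ is admissible.

**4.2.1. Lemma.** *An adapted family $\mathbb F$ is obtained by finitely many shifts and cones from families $Rk_*\mathbb G$, where $k:W\to Y$ is a stratum, $k_!\mathbb G$ is adapted and $\mathbb G\preceq\mathbb F$.*

*Proof.* It suffices to show that, for $k_!\mathbb G$ adapted, the $R^qk_*\mathbb G$ are adapted, $\preceq\mathbb G$, and zero for large $q$. One then removes the strata from the support one at a time, by taking the cone of $\mathrm{id}\to Rk_*k^*$ for a stratum open in what remains.

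Passing to the closure of $W$, assume $W=Y\smallsetminus\bigcup D_i$. Let $\mathscr G$ be the $\ell$-primary part of a member of $\mathbb G$, with generic stalk $L$. Strictly localize at a point $y$ lying on $b$ branches.

By Abhyankar's lemma [SGA 1, XIII 5.2], $\mathscr G$ becomes constant in the tower obtained by extracting all roots, of invertible order, of the equations of the branches. By purity this tower has no higher cohomology. Hence
$$(R^qk_*\mathscr G)_y=H^q(\mathbb Z_\ell(1)^b,L'),$$
where $L'\subset L$ is fixed by the prime-to-$\ell$ part of the group of the tower. This description is unchanged by specialization within a stratum, so $R^qk_*\mathscr G$ is lisse on the strata. The Koszul complex exhibits the stalk as a subquotient of $L^{\binom bq}$, which gives the bound and the vanishing.

For admissibility, take a test $\mathcal O/\mathfrak p$ on $\bar Y$ as in 1.2, with $\mathfrak p$ above $y\in Y$. Let $E$ be the fraction field of the henselization of the regular ring $\mathcal O_{\mathfrak p}$. Lift a relevant $\sigma$ to $\tilde\sigma\in\Gamma_E$, chosen pro-$p$ in the tame case. The test $\mathcal O/\mathfrak q$, for the minimal prime $\mathfrak q\subset\mathfrak p$, shows that $\tilde\sigma$ is unipotent on $L$. It centralizes $\mathbb Z_\ell(1)^b$, since $\mathcal O$ contains the $\ell$-power roots of unity. So it acts termwise, and unipotently, on the Koszul complex. ∎

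**4.2.2. Duality.** Let $h:W\to Z$ be a morphism of connected regular schemes which factors through an immersion in some $\mathbf A^m_Z$. By purity, $Rh^!\mathbb Z/n=\mathbb Z/n(d)[2d]$ for an integer $d$ depending only on $h$.

Suppose that $\mathscr G$ and all the $R^qh_!\mathscr G^\vee$ are lisse. Since $\mathbb Z/n$ is self-injective, the adjunction between $Rh_!$ and $Rh^!$ gives
$$R^qh_*\mathscr G\cong(R^{2d-q}h_!\mathscr G^\vee)^\vee(-d).\tag{4}$$
If $h$ is smooth, this formula holds compatibly after any base change, so $Rh_*\mathscr G$ commutes with base change.

Duals and Tate twists of lisse families preserve the goodness of their extensions by zero. Also, a good family on an integral scheme is lisse on a common nonempty open, since an alteration is generically a composite of finite étale and radicial surjections.

### 4.3. Proof of the theorem

**4.3.1. Hypercovers.** Let $X$ be quasi-excellent, and let $X'\to X$ be a stratified alteration on which $\mathbb F$ is uniform. Call an $X$-scheme $Y$ of finite type *suitable* if it is affine and regular, and has a strict normal crossings divisor and an $X$-morphism to $X'$ sending strata into strata. The pullback of $\mathbb F$ to $Y$ is then adapted, for any compactification $\bar Y$ over $X'$.

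Every $X$-scheme of finite type has a suitable $h$-cover. To obtain one, pull back to $X'$ and separate the irreducible components. Blow up the proper closed subsets that define the strata, apply uniformization to the union of the resulting divisors, and cover by affines.

The usual construction then gives an $h$-hypercover $\varepsilon_\bullet:Y_\bullet\to X$ with suitable terms. It is of universal cohomological descent [SGA 4, V$^{\rm bis}$].

**4.3.2. Proposition.** *Let $i:Z\to X$ be a closed immersion of quasi-excellent schemes and $\mathbb F$ a good family on $X$. Then each $R^qi^!\mathbb F$ is good and $\preceq\mathbb F$. So is each $R^qj_*j^*\mathbb F$, where $j$ is the complementary open immersion.*

*Proof.* The second assertion follows from the first by the localization triangle and 1.4.1. We use noetherian induction on $Z$, which we take reduced, allowing $X$ and $\mathbb F$ to vary.

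Fix a maximal point $\xi$ of $Z$. Call a family $\mathbb H$ on $Z$ *good near $\xi$* if $\mathbb H_{Z^\circ}$ is good and $\preceq\mathbb F$ for some open $Z^\circ\ni\xi$. We first show that each $R^qi^!\mathbb F$ has this property.

Choose $Y_\bullet$ as in 4.3.1, with the preimage of $Z$ a union of strata. By descent it suffices to treat the cohomology sheaves of $Ri^!R\varepsilon_{a*}\varepsilon_a^*\mathbb F$. By 4.2.1 it suffices to treat those of $Ri^!R(\varepsilon_ak)_*\mathbb G$, for a stratum $k:W\to Y_a$.

This complex is zero if $W$ maps to $X\smallsetminus Z$. Otherwise it is $Rh_*\mathbb G$, with $h:W\to Z$ and $W$ affine. Apply 3.1.2 to the closure of $W$ in $\bar Y_a$: the families $R^qh_!\mathbb G^\vee$ are good and $\preceq\mathbb F$. They are lisse on a common regular connected neighbourhood of $\xi$, and (4) proves the claim.

Now fix $c$. Choose $Z^\circ$ that works for all $q\le c$, let $k$ now denote its inclusion in $Z$, and let $i':Z'\to Z$ be its complement. Consider the triangle
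$$i'_*R(ii')^!\mathbb F\to Ri^!\mathbb F\to Rk_*k^*Ri^!\mathbb F\to.$$
The induction hypothesis for $Z'\to X$ handles the first term. The induction hypothesis for $Z'\to Z$, applied to the families $(R^qi^!\mathbb F)_{Z^\circ}$ with $q\le c$, handles the third term in degrees at most $c$. ∎

Since $Rf_*\mathbb F=R\bar f_*Rj_*j^*(j_!\mathbb F)$, the first assertion of 4.1.1 follows from 4.3.2 and 3.1.2.

**4.3.3. Generic base change.** We may assume $S$ integral. Construct $Y_\bullet$ as in 4.3.1 over the perfect closure of its function field, and spread out the terms of degree at most $c+1$. Shrinking $S$ and replacing it by a finite radicial cover are both harmless. So we may assume that $S$ is regular and that these $Y_a$ are suitable and smooth over $S$, with relative normal crossings divisors.

By universal descent and 4.2.1, it suffices to prove generic base change for $R(Y_a\to S)_*$ applied to finitely many families $Rk_*\mathbb G$. The formation of $Rk_*\mathbb G$ commutes with base change on $S$, because $\mathbb G$ is lisse and tame along a relative normal crossings divisor [Th. finitude, Appendice, 1.3.3].

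It remains to treat $Rh_*\mathbb G$ for the smooth morphism $h:W\to S$. By 3.1.2, the families $R^qh_!\mathbb G^\vee$ are lisse on a common dense open of $S$. Over that open, 4.2.2 applies. ∎

## Bibliography

[Cisinski 2024] D.-C. Cisinski, *Uniform approximation of Betti numbers*, arXiv:2404.05104.

[Goodwillie and Lichtenbaum 2001] T. Goodwillie and S. Lichtenbaum, *A cohomological bound for the h-topology*, Amer. J. Math. 123.

[Illusie 2010] L. Illusie, *Constructibilité générique et uniformité en ℓ*, manuscript written in 2010.

[Ito 2020] K. Ito, *Uniform local constancy of étale cohomology of rigid analytic varieties*, arXiv:2008.07794.

[de Jong 1997] A. J. de Jong, *Families of curves and alterations*, Ann. Inst. Fourier 47.

[Katz and Laumon 1985] N. Katz and G. Laumon, *Transformation de Fourier et majoration de sommes exponentielles*, Publ. Math. IHÉS 62.

[Laumon 1981] G. Laumon, *Semi-continuité du conducteur de Swan (d'après P. Deligne)*, Astérisque 82–83.

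[Orgogozo 2019] F. Orgogozo, *Constructibilité et modération uniformes en cohomologie étale*, Compositio Math. 155; arXiv:1703.10850.

[Raynaud and Gruson 1971] M. Raynaud and L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13.

[SGA 1], [SGA 4], [SGA 5] A. Grothendieck et al., *Séminaire de géométrie algébrique du Bois-Marie*, Lecture Notes in Math. 224; 269, 270, 305; 589.

[Stacks] *The Stacks Project*.

[STG] L. Illusie, Y. Laszlo and F. Orgogozo (eds.), *Travaux de Gabber sur l'uniformisation locale et la cohomologie étale des schémas quasi-excellents*, Astérisque 363–364 (2014).

[Temkin 2010] M. Temkin, *Stable modification of relative curves*, J. Algebraic Geom. 19; arXiv:0707.3953.

[Th. finitude] P. Deligne, *Théorèmes de finitude en cohomologie ℓ-adique*, with an appendix by L. Illusie, in SGA 4½, Lecture Notes in Math. 569.
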